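\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{tm}{Theorem}
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\def\diam#1{\langle#1\rangle}

\begin{document}

\title[Torsion of rational elliptic curves over cubic fields]{Torsion of rational elliptic curves over cubic fields: a short proof of Najman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Najman's classification of the torsion groups that elliptic curves over $\Q$ acquire over cubic fields, including the uniqueness of the curve with a point of order $21$ and the infinitude of all other cases. The proof rests on the classifications of torsion and isogenies over $\Q$ and on three entries of Cremona's tables. It needs no theorem on torsion over larger fields and no machine computation.
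\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mazur \cite{maz1,maz2}, the groups that occur as $E(\Q)_{tors}$ for an elliptic curve $E/\Q$ are
\begin{equation}
\label{mazur}
\begin{gathered}
\Z/m\Z,\quad m=1,\ldots,10,12,\\
\Z/2\Z\oplus\Z/2m\Z,\quad m=1,2,3,4.
\end{gathered}
\end{equation}
Each of them occurs for infinitely many $j$-invariants; see \cite[Table 3]{kub} for the families. The corresponding list over quadratic fields is due to Kenku, Momose and Kamienny \cite{km,kam}, and the list over cubic fields was completed by Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{dehmz}. For degrees $4$, $5$ and $6$ see \cite{dn,naj5,naj6}.

Exactly one group occurs over cubic fields without occurring infinitely often. Najman discovered it while studying the curves that come from $\Q$, for which he proved the following.

\begin{tm}[{Najman \cite[Theorem 1]{naj}}]
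\label{main}
For every elliptic curve $E/\Q$ and every cubic field $K$, the group $E(K)_{tors}$ is isomorphic to one of
\begin{equation}
\label{list}
\begin{gathered}
\Z/m\Z,\quad m=1,\ldots,10,12,13,14,18,21,\\
\Z/2\Z\oplus\Z/2m\Z,\quad m=1,2,3,4,7.
\end{gathered}
\end{equation}
The group $\Z/21\Z$ occurs for exactly one pair $(E,K)$, namely the curve $162B1$ and the field $\Q(\zeta_9)^+$. Each of the remaining groups in \eqref{list} occurs for infinitely many values of $j(E)$.
\end{tm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The only other proof of the whole statement that we know is the original one. It first solves the same problem over quadratic fields, using \cite{km,kam}. It then invokes Parent's bound on torsion primes over cubic fields \cite{par1,par2} and Momose's bound on the $3$-primary part \cite{mom}, and removes the remaining groups one at a time. Division polynomials are factored by computer, as part of a calculation that also finds the rational points of curves of genus $2$, and the group $\Z/2\Z\oplus\Z/14\Z$ is realized by descending an explicit family from \cite{jkl}. The refinements in \cite{gnt,js} take Theorem \ref{main} as given. One could now start from \cite{dehmz} instead, but that theorem is much harder, and it leaves six groups to be excluded.

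None of these results or computations is used here. We separate the cases according to whether $K/\Q$ is Galois. If it is, the odd part of $E(K)_{tors}$ is the kernel of a rational isogeny. If it is not, the odd part is rational on $E$ or on a $3$-isogenous curve, unless its order is divisible by $9$; that exception is handled by comparing two Kummer generators of $K$. A ramification argument takes the place of the genus $2$ computation. The point of order $21$ is written down explicitly, and its uniqueness is read off from isogeny characters. One application of the Riemann--Hurwitz formula gives the infinite families for both $\Z/13\Z$ and $\Z/2\Z\oplus\Z/14\Z$.

Our treatment of points of order $9$ also repairs a step of the original proof. The exclusion of $\Z/36\Z$ and $\Z/2\Z\oplus\Z/18\Z$ in \cite{naj} depends on \cite[Proposition 14]{naj}, to which we give a counterexample in Section \ref{sec:example}.

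Several ideas come from earlier work. From \cite{naj} we keep the use of the Weil pairing in the normal closure of $K$, the statement of Lemma \ref{two}, the three elliptic curves in Lemma \ref{tables}, and the construction of points of order $13$ by twisting. The passage from $P$ to $3P$ in Lemma \ref{odd} is a case of an observation in \cite[Section 4]{dlns}, and division by a second subgroup of order $3$ appears in \cite[Section 2.3]{js}. The relation between square discriminants and rational torsion was studied in \cite{ggt}. Bruin and Najman \cite{bn} showed that every curve with torsion $\Z/2\Z\oplus\Z/14\Z$ over a cubic field comes from $\Q$, and they used models with $P$, $2P$, $4P$ on the line $y=0$, as we do for $162B1$. The quotient curves in Proposition \ref{families} occur in \cite{naj,bn,bds}.

\section{Conventions and notation}

The letter $E$ denotes an elliptic curve over $\Q$, with discriminant $\Delta$, and $K$ denotes a cubic field. Following \cite{naj}, we write $L$ for the normal closure of $K$ and $M$ for the subfield with $[L:M]=3$. Thus either $L=K$ and $M=\Q$, or $\Gal(L/\Q)\simeq S_3$ and $M$ is quadratic. Curves are labelled as in \cite{cre}.

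\emph{Rational} means defined over $\Q$, and all isogenies are rational. A finite subgroup of $E(\overline\Q)$ is \emph{stable} if it is preserved by $G_\Q=\Gal(\overline\Q/\Q)$. We say that $E$ has an \emph{$n$-isogeny} if it has a stable cyclic subgroup of order $n$.

Since $K$ has a real embedding, the odd part of $E(K)_{tors}$ is cyclic. We write
$$E(K)_{tors}=T_2\oplus C,$$
where $T_2$ is a $2$-group and $C$ is cyclic of odd order.

We use the basic theory in \cite{sil,sil2} freely, including the following facts about a prime of a number field $F$ with residue characteristic $\ell$. A finite subgroup of $E(F)$ of order prime to $\ell$ injects into the reduced curve if the reduction is good, and has order at most $4$ if the reduction is additive. If the reduction is good or multiplicative, then inertia acts unipotently on $E[m]$ for $\ell\nmid m$.

\section{Auxiliary results}

Apart from Mazur's list \eqref{mazur}, the one deep result that we need is the classification of rational isogenies. It was completed by Mazur and Kenku \cite{maz2,ken}; the statement below is taken from \cite[Section 9 and Table 4]{lr}, where full references are given.

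\begin{tm}
\label{isog}
The degree $n$ of a rational cyclic isogeny of $E$ satisfies $n\leq 19$ or $n\in\{21,25,27,37,43,67,163\}$. If $n\in\{19,27,37,43,67,163\}$, then $j(E)\in\Z$. The curve $X_0(21)$ has exactly four non-cuspidal rational points.
\end{tm}

We begin with two elementary observations.

\begin{lemma}
\label{four}
Suppose that $4$ divides $|E(\Q)_{tors}|$. Then, among $E$ and the curves $2$-isogenous to it, there is one with all its $2$-torsion rational and one with a $4$-isogeny.
\end{lemma}
\begin{proof}
If $Q\in E(\Q)$ has order $4$, then the images of $Q$ and of $E[2]$ give two rational points of order $2$ on $E/\diam{2Q}$. If $E[2]=\diam{Q,Q'}$ is rational, then the composite $E/\diam{Q}\to E\to E/\diam{Q'}$ is cyclic of degree $4$.
\end{proof}

\begin{lemma}
\label{weil}
If $E[d]\subset E(L)$ with $d>2$, then $K/\Q$ is not Galois, $M=\Q(\zeta_d)$ and $d\in\{3,4,6\}$.
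\end{lemma}
\begin{proof}
The Weil pairing gives $\zeta_d\in L$, so $L\neq K$. The largest subfield of $L$ that is abelian over $\Q$ is then the quadratic field $M$.
\end{proof}

The next two lemmas describe the odd part and the $2$-part of the torsion.

\begin{lemma}
\label{odd}
Suppose that $K/\Q$ is not Galois, and let $P\in E(K)$ be a non-rational point of odd order $n$.
\begin{itemize}
\item[a)] The group $\diam{P}$ is not stable, $E[3]\subset E(L)$, $M=\Q(\zeta_3)$, and $3P$ is rational.
\item[b)] If $D\not\subset\diam{P}$ is a stable subgroup of order $3$, then $P$ maps to a rational point of order $n$ on $E/D$.
\item[c)] If $9\nmid n$, then such a subgroup $D$ exists.
\end{itemize}
\end{lemma}
\begin{proof}
On any elliptic curve over $\Q$, a $K$-point that generates a stable subgroup is rational, because its field of definition is abelian over $\Q$ and lies in $K$. In particular $\diam{P}$ is not stable.

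The group $A=E(L)[n]$ is stable. It is the direct sum of $\diam{P}$ and a cyclic group of some order $d\mid n$, and it contains $E[d]$. As $A\neq\diam{P}$, Lemma \ref{weil} gives $d=3$ and $M=\Q(\zeta_3)$. Hence $\diam{3P}=3A$ is stable, which proves a). In b) we have $A=\diam{P}\oplus D$, so the image of $P$ generates the stable group $A/D$.

If $9\nmid n$, then $3P$ and $P'=(n/3)P$ generate $\diam{P}$. So $P'$ is not rational, and a generator $\sigma$ of $\Gal(L/M)$ moves it. An automorphism of order $3$ of $E[3]$ is unipotent, so the points of $E[3]$ fixed by $\sigma$ form a group $D$ of order $3$. This group does not contain $P'$, and it is stable because $\diam{\sigma}$ is normal in $\Gal(L/\Q)$.
\end{proof}

\begin{lemma}
\label{two}
If $E(\Q)[2]\neq0$, then $T_2\subset E(\Q)$. If $E(\Q)[2]=0$ and $T_2\neq0$, then one of the following holds:
\begin{itemize}
\item[a)] $K/\Q$ is Galois, $T_2=E[2]$, and $\Delta$ is a square;
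\item[b)] $K/\Q$ is not Galois and $T_2\simeq\Z/2\Z$;
\item[c)] $M=\Q(i)$, $T_2\simeq\Z/4\Z$, and $-\Delta$ is a square.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $\GL_2(\Z/2^k\Z)\to\GL_2(\Z/2\Z)$ is a $2$-group. So if $E(\Q)[2]\neq0$, the degree of $\Q(E[2^k])$ is a power of $2$, and this field meets $K$ in $\Q$.

In the other case $K$ is generated by a root of the $2$-division cubic, so $L=\Q(E[2])$ and $M=\Q(\sqrt\Delta)$. Write $E(L)[2^\infty]\simeq\Z/2^k\Z\oplus\Z/2^l\Z$ with $k\leq l$. If $k<l$, multiplying this group by $2^{l-1}$ gives a stable group of order $2$, contrary to $E(\Q)[2]=0$. Hence $E(L)[2^\infty]=E[2^k]$. By Lemma \ref{weil}, either $k=1$, or $k=2$ and $M=\Q(i)$. Finally, if $K\neq L$, then $K$ contains only one root of the cubic, so $T_2$ is cyclic.
\end{proof}

Cases a) and c) will be controlled by the following two results on discriminants.

\begin{lemma}
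\label{ram}
Suppose that $E(\Q)[2]=0$. If $E$ has a rational point of order $5$, then neither $\Delta$ nor $-\Delta$ is a square. If $E$ has a rational point of order $7$, then $-\Delta$ is not a square.
\end{lemma}
\begin{proof}
Let $p\in\{5,7\}$ be the order of the point, and suppose that one of $\pm\Delta$ is a square. Take for $K$ the field generated by a root of the $2$-division cubic. Then $M$ is $\Q$ or $\Q(i)$ and has class number $1$, so the cyclic cubic extension $L/M$ ramifies above some prime number $\ell$. Inertia at $\ell$ therefore acts on $E[2]$ through a group of order divisible by $3$.

At a prime not dividing $2p$, the point of order $p$ rules out additive reduction, so inertia acts on $E[2]$ through a group of order at most $2$. Hence $\ell\in\{2,p\}$. Now $K\otimes\Q_\ell$ is a totally and tamely ramified cubic extension of $\Q_\ell$. It is therefore defined by a polynomial $x^3-\pi$, of discriminant $-27\pi^2$, and so $-3\Delta$ is a square in $\Q_\ell$. But neither $3$ nor $-3$ is a square in $\Q_2$ or in $\Q_5$, and $3$ is not a square in $\Q_7$.
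\end{proof}

\begin{lemma}
\label{tables}
Suppose that $E(\Q)[2]=0$. If $E$ has a $9$-isogeny, then neither $\Delta$ nor $-\Delta$ is a square. If $E$ has a $13$-isogeny, then $\Delta$ is not a square.
\end{lemma}
\begin{proof}
We have $j(E)-1728=c_6^2/\Delta$, and $c_6\neq0$ because $E(\Q)[2]=0$. By the classical parametrizations of $X_0(9)$ and $X_0(13)$ (see \cite[Section 9]{lr}), there is a $t\in\Q$ for which $j(E)-1728$ equals, respectively,
$$\frac{(t^6-36t^3+216)^2}{t^3-27}$$
or
$$\frac{(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2}{t}.$$
A counterexample would thus give an affine rational point with $y\neq0$ on one of
$$y^2=x^3-27,\qquad y^2=x^3+27,\qquad y^2=x(x^2+6x+13).$$
These curves have conductors $36$, $144$ and $52$, and each has Mordell--Weil group $\Z/2\Z$ by \cite[Table 1]{cre}.
\end{proof}

It remains to study points of order $9$. A curve with a rational point $R$ of order $3$ has a model
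\begin{equation}
\label{model}
y^2+axy+by=x^3,\qquad R=(0,0),\quad -R=(0,-b),
\end{equation}
with $\Delta=b^3\delta$, where $\delta=a^3-27b$. We recall two standard facts about it.

\begin{lemma}
\label{cubes}
Let $E$ be given by \eqref{model}.
\begin{itemize}
\item[a)] The number $\delta$ is a cube in $\Q(E[3])$. It is a cube in $\Q$ if and only if $E$ has a stable subgroup of order $3$ other than $\diam{R}$.
\item[b)] Let $P$ be a torsion point such that $R\in\diam{P}$ and $3P\in E(\Q)\setminus\{0,R\}$. Then $y(3P)=c^3$ for an element $c\in\Q(P)^\times$ which is rational if and only if $\diam{P}$ is stable.
\end{itemize}
\end{lemma}
\begin{proof}
a) The $x$-coordinates of the three other subgroups of order $3$ are the roots of
$$9b\,(3x^3+a^2x^2+3abx+3b^2)=(ax+3b)^3-\delta x^3.$$
So $x\mapsto a+3b/x$ maps them bijectively to the cube roots of $\delta$.

b) The function $y$ has divisor $3(R)-3(0)$. By the construction of the Weil pairing \cite[III.8]{sil}, there is a function $g$ with
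$$y\circ[3]=g^3,\qquad g(X+Q)=e_3(Q,R)\,g(X)\quad\text{for }Q\in E[3].$$
We may take $g\in\Q(E)$, because its divisor is rational and the expansion of $y\circ[3]$ in $z=-x/y$ begins with $(-3z)^{-3}$. Put $c=g(P)$. For $\rho\in G_\Q$ we have $P^\rho-P\in E[3]$ and $c^\rho=e_3(P^\rho-P,R)\,c$. Hence $\rho$ fixes $c$ exactly when $P^\rho-P$ lies in $\diam{R}=\diam{P}\cap E[3]$.
\end{proof}

\begin{proposition}
\label{nine}
Suppose that $K/\Q$ is not Galois. Then $E(K)$ has no point of order $27$. If it has a point of order $9$, then $4$ does not divide $|E(\Q)_{tors}|$.
\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma \ref{four} we may assume that there is a point $P\in E(K)$ of order $n$, where either $n=27$, or $n=9$ and $E[2]\subset E(\Q)$. By \eqref{mazur}, neither $E$ nor a $3$-isogenous curve has a rational point of order $n$. Lemma \ref{odd} then shows that $S=3P$ is rational, that $\diam{P}$ is not stable, that $E[3]\subset E(L)$ and $M=\Q(\zeta_3)$, and that $R=-(n/3)P$ generates the only stable subgroup of order $3$. The sign ensures that $S\neq R$.

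Choose the model \eqref{model} with $a,b\in\Z$, scaled so that no prime $\ell$ satisfies both $\ell\mid a$ and $\ell^3\mid b$. We claim that $a$ and $b$ are coprime. If $n=27$, then $-b=y(3S)$ is a cube by Lemma \ref{cubes} b), and the claim follows. If $n=9$, the points of order $2$ are $(-u_i^2,u_i^3)$, where $u_1,u_2,u_3$ are the roots of $2u^3-au^2+b$; so these roots are rational. Let $\ell$ divide $a$ and $b$. The $u_i$ are then $\ell$-integral. If $\ell$ is odd, it divides all three. If $\ell=2$, it divides at least two, since $u_1u_2+u_1u_3+u_2u_3=0$. In both cases $\ell^3$ divides $b=-2u_1u_2u_3$, and this contradiction proves the claim.

By Lemma \ref{cubes}, both $\delta$ and $y(S)$ are cubes in $L$ but not in $\Q$; for $y(S)$, note that its cube root $c$ generates $K$. A rational number that is a cube in $M$ is a cube in $\Q$, so Kummer theory for $L/M$ gives
\begin{equation}
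\label{kummer}
\delta\in y(S)^{\pm1}(\Q^\times)^3.
\end{equation}
The point $S$ has odd order, so its coordinates are integers \cite[VIII.7.1]{sil}. They satisfy $y(y+ax+b)=x^3$. A prime $\ell\nmid b$ that divides $y$ also divides $x$, and so does not divide $y+ax+b$. Hence $3\mid v_\ell(y(S))$ for all $\ell\nmid b$, and \eqref{kummer} gives $3\mid v_\ell(\delta)$ for these $\ell$. For $\ell\mid b$ we have $v_\ell(\delta)=0$ by the claim. Thus $\delta$ is a cube in $\Q$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We treat the non-Galois fields, then the Galois fields, and finally the existence statements.

\begin{proposition}
\label{nongalois}
If $K/\Q$ is not Galois, then $E(K)_{tors}$ is a group from \eqref{mazur}, or $\Z/14\Z$, or $\Z/18\Z$.
\end{proposition}
\begin{proof}
Let $n=|C|$ and $B=E(\Q)[2^\infty]$. If $C$ is rational or $9\nmid n$, then by Lemma \ref{odd} the group $B\oplus C$ embeds in the rational points of $E$ or of a $3$-isogenous curve. Otherwise $3C$ is rational, and its order is an odd multiple of $3$. Then $n\in\{9,27\}$ by \eqref{mazur}, and Proposition \ref{nine} gives $n=9$ and $|B|\leq2$. In every case $B\oplus C$ is in \eqref{mazur} or is $\Z/18\Z$. In particular $n\in\{1,3,5,7,9\}$.

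This finishes the proof if $T_2=B$, and also in case b) of Lemma \ref{two}. In case c) we have $M\neq\Q(\zeta_3)$, so $C$ is rational by Lemma \ref{odd}. Lemmas \ref{ram} and \ref{tables} exclude $n=5,7,9$, which leaves $\Z/4\Z$ and $\Z/12\Z$.
\end{proof}

When $K/\Q$ is Galois, the group $C$ is stable, being the odd part of $E(K)_{tors}$, and $G_\Q$ acts on it through a character of order $1$ or $3$.

\begin{proposition}
\label{sporadic}
Suppose that $K/\Q$ is Galois. Then $E(K)$ has a point of order $21$ if and only if $K=\Q(\zeta_9)^+$ and $E$ is isomorphic over $\Q$ to
$$E_1:\ y^2+3xy=x^3-3x+1.$$
This is the curve $162B1$, and its discriminant is $-648$.
\end{proposition}
\begin{proof}
The map $(x,y)\mapsto(x+1,x+y-1)$ takes $E_1$ to the model $y^2+xy+y=x^3-x^2-5x+5$ of $162B1$. One finds $\Delta=-648$ and $j=-140625/8$.

The line $y=1-3x$ meets $E_1$ three times at $(0,1)$, so this point has order $3$. The number $\alpha=\zeta_9+\zeta_9^{-1}$ is a root of $x^3-3x+1$, and $\sigma:\alpha\mapsto\alpha^2-2$ generates the Galois group of $\Q(\alpha)=\Q(\zeta_9)^+$. The tangent at $P=(\alpha,0)$ has slope $(\alpha^2-1)/\alpha$. It passes through $-P^\sigma=(\alpha^2-2,-3(\alpha^2-2))$, because
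$$(\alpha^2-1)(\alpha^2-\alpha-2)+3\alpha(\alpha^2-2)=(\alpha+2)(\alpha^3-3\alpha+1)=0.$$
Thus $P^\sigma=2P$, so $P=8P$ and $P$ has order $7$. The two points generate a stable group $C_1$ of order $21$, whose points generate the field $\Q(\zeta_9)^+$.

For uniqueness, consider pairs $(E',C')$ of an elliptic curve over $\Q$ and a stable subgroup of order $21$. Let $\psi_p$ be the character by which $G_\Q$ acts on $C'[p]$, and put
$$\theta(E',C')=(\psi_3^3,\psi_7^3).$$
Both entries have order at most $2$. Twisting by a quadratic character multiplies both entries by that character, so it does not change their product.

For $d\mid21$ let $E_d=E_1/C_1[d]$, and let $C_d$ be the image of $C_1+E_1[d]$ in $E_d$. By the Weil pairing, passing from $(E_1,C_1)$ to $(E_d,C_d)$ replaces $\psi_p$ by $\chi_p\psi_p^{-1}$ for each $p\mid d$, where $\chi_p$ is the mod $p$ cyclotomic character. The cube $\varepsilon_p=\chi_p^3$ is the quadratic character of $\Q(\sqrt{-p})$. So for $d=1,3,7,21$ the values of $\theta(E_d,C_d)$ are
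\begin{equation}
\label{theta}
(1,1),\qquad(\varepsilon_3,1),\qquad(1,\varepsilon_7),\qquad(\varepsilon_3,\varepsilon_7).
\end{equation}
Being isogenous to $E_1$, each $E_d$ has non-integral $j$-invariant, so all its twists are quadratic. The four products of entries in \eqref{theta} are distinct. Hence the pairs $(E_d,C_d)$ give four distinct non-cuspidal rational points of $X_0(21)$, and by Theorem \ref{isog} there are no others.

Now let $C'\subset E(K)$ have order $21$. Then $C'$ is stable and $\theta(E,C')=(1,1)$. The pair $(E,C')$ is the twist of some $(E_d,C_d)$ by a character $\varepsilon$ with $\varepsilon^2=1$, so $\theta(E_d,C_d)=(\varepsilon,\varepsilon)$. By \eqref{theta} this forces $d=1$ and $\varepsilon=1$. Therefore $(E,C')\simeq(E_1,C_1)$ over $\Q$, and $K=\Q(\zeta_9)^+$.
\end{proof}

\begin{proposition}
\label{galois}
If $K/\Q$ is Galois, then $E(K)_{tors}$ is a group from \eqref{list}.
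\end{proposition}
\begin{proof}
The order $n$ of $C$ is one of the odd numbers in Theorem \ref{isog}. If $j(E)\in\Z$, then $E$ has good or additive reduction at a prime of $K$ above $2$, so $n\leq(1+\sqrt8)^2<15$. This excludes $n=19,27,37,43,67,163$. If $3\nmid\varphi(n)$, then $C$ is rational. This excludes $n=11,15,17,25$ by \eqref{mazur}. So either $n\in\{1,3,5\}$ and $C$ is rational, or $n\in\{7,9,13,21\}$. In particular we are done if $T_2=0$.

Suppose that $E(\Q)[2]\neq0$, so that $T_2$ is rational by Lemma \ref{two}. If $n\leq5$, all of $E(K)_{tors}$ is rational. Otherwise $n\in\{7,9\}$, since there are no isogenies of degree $26$ or $42$. Moreover $|T_2|=2$ by Lemma \ref{four}, since there are no cyclic isogenies of degree $28$ or $36$. We obtain $\Z/14\Z$ or $\Z/18\Z$.

In the remaining case $E(\Q)[2]=0$, $T_2=E[2]$, and $\Delta$ is a square. Lemma \ref{ram} excludes $n=5$, Lemma \ref{tables} excludes $n=9,13$, and Proposition \ref{sporadic} excludes $n=21$. We obtain $\Z/2\Z\oplus\Z/2n\Z$ with $n\in\{1,3,7\}$.
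\end{proof}

We have now shown that $E(K)_{tors}$ always belongs to \eqref{list}. Each of the groups $\Z/13\Z$, $\Z/18\Z$, $\Z/21\Z$ and $\Z/2\Z\oplus\Z/14\Z$ is maximal in that list, so it equals $E(K)_{tors}$ as soon as it embeds in $E(K)$. The assertion of Theorem \ref{main} about $\Z/21\Z$ therefore follows from Propositions \ref{nongalois} and \ref{sporadic}. The last two propositions supply the infinite families.

\begin{proposition}
Each group in \eqref{mazur}, as well as $\Z/14\Z$ and $\Z/18\Z$, occurs as $E(K)_{tors}$ for infinitely many values of $j(E)$.
\end{proposition}
\begin{proof}
Let $N$ be a common multiple of the orders of the groups in \eqref{list}. Given $E$, choose a cubic field $K$ outside the number field $\Q(E[N])$. Then $E(K)_{tors}=E(\Q)_{tors}$, which settles the groups in \eqref{mazur}.

If $E(\Q)_{tors}\simeq\Z/n\Z$ with $n=7$ or $9$, then a root of the $2$-division cubic generates a cubic field $K$, and $E(K)$ contains $\Z/2n\Z$. This settles $\Z/18\Z$. For $n=7$ we must also ensure that $E[2]\not\subset E(K)$, and for this it suffices that $\Delta<0$. On the non-isotrivial family
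$$y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2$$
the point $(0,0)$ has order $7$, and $\Delta=t^7(t-1)^7(t^3-8t^2+5t+1)$; see \cite[Table 3]{kub} and \cite[Section 2.2]{js}. This discriminant is negative for all $t\leq-1$.
\end{proof}

\begin{proposition}
\label{families}
Each of $\Z/13\Z$ and $\Z/2\Z\oplus\Z/14\Z$ occurs as $E(K)_{tors}$ for infinitely many values of $j(E)$.
\end{proposition}
\begin{proof}
Let $\omega=\zeta_3$, and write the group as $T=\Z[\omega]/\mathfrak a$, where $\mathfrak a$ is an ideal of norm $13$ or $28$. Let $X/\Q$ be the modular curve $X_1(13)$ or $X_1(2,14)$, whose non-cuspidal points classify elliptic curves $E'$ with an embedding of groups $\iota:T\to E'$. It has degree $84$ or $144$ over the $j$-line, $12$ or $18$ cusps, and no elliptic points, so its genus is $g=2$ or $g=4$. It has a rational cusp, because $T$ embeds in the $\Q((q))$-points of the Tate curve with parameter $q^{13}$ or $q^{14}$, as $\diam{q}$ or $\diam{-1,q}$.

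The rule $w(E',\iota)=(E',\iota\circ\omega)$ defines an automorphism of $X$ over $\Q$ of order $3$. It fixes $(\C/\Z[\omega],\iota)$ whenever $\iota$ is $\Z[\omega]$-linear or conjugate-linear. There are $|(\Z[\omega]/\mathfrak a)^\times|=12$ or $18$ embeddings of each kind, and none is of both kinds. As $\C/\Z[\omega]$ has six automorphisms, $w$ has at least $4$ or $6$ fixed points, that is, at least $g+2$. If $g'$ is the genus of $Y=X/\diam{w}$, the Riemann--Hurwitz formula gives
$$2g-2\geq3(2g'-2)+2(g+2).$$
So $g'=0$, and the rational cusp shows that $Y\simeq\mathbb P^1$ over $\Q$.

The map $j$ factors through $Y$ and takes infinitely many values on $Y(\Q)$. Take a point of $Y(\Q)$ with $j\neq0,1728,\infty$, and lift it to $(E,\iota)\in X(\overline\Q)$, choosing $E$ to be defined over $\Q$. For $\rho\in G_\Q$ the pair $(E,\rho\circ\iota)$ lies in the same fibre, so $\rho\circ\iota=\pm\iota\circ\omega^k$ for some $k$. Thus $\iota(T)$ is stable, and $G_\Q$ acts on it through a homomorphism to $\{\pm1\}\times\diam{\omega}$. After twisting $E$ by the first component, the action is through $\diam{\omega}$. The twisted curve therefore contains $T$ over a cubic field.
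\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A point of order $9$ without a $9$-isogeny}
\label{sec:example}

It is stated in \cite[Proposition 14]{naj} that a point of order $9$ in $E(K)$ forces $E$ to have a $9$-isogeny or two stable subgroups of order $3$. The following example shows that this can fail, which is why Proposition \ref{nine} needs an arithmetic argument. Over the compositum of all cubic fields, the same situation is considered in \cite[Lemma 6.13]{dlns}.

Let $K=\Q(\gamma)$ with $\gamma^3=9$, and let
$$E:\ y^2+9xy+24y=x^3,\qquad R=(0,0),\qquad P=(2\gamma-6,\,24-12\gamma).$$
The tangent at $P$ has slope $\gamma^2+\gamma-3$, and
$$x(2P)=4\gamma^2+8\gamma+12=24\,x(P)/y(P)=x(P-R).$$
Since $P\neq-R$, it follows that $3P=R$, so $P$ has order $9$. Here $\delta=81$ is not a cube, so $\diam{R}$ is the only stable subgroup of order $3$ by Lemma \ref{cubes} a). A stable cyclic group of order $9$ would then have a generator $Q$ with $3Q=-R$, and Lemma \ref{cubes} b) would make $y(-R)=-24$ a cube in $\Q$. Hence $E$ has no $9$-isogeny. In this example $a=9$ and $b=24$ have a common factor, which is exactly what the hypotheses in the proof of Proposition \ref{nine} prevent.

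\begin{thebibliography}{99}

\bibitem{bds} P. Bruin, M. Derickx and M. Stoll, \emph{Elliptic curves with a point of order $13$ defined over cyclic cubic fields}, Funct. Approx. Comment. Math. \textbf{65} (2021), 191--197.

\bibitem{bn} P. Bruin and F. Najman, \emph{Fields of definition of elliptic curves with prescribed torsion}, Acta Arith. \textbf{181} (2017), 85--95.

\bibitem{cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{dlns} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. \textbf{87} (2018), 425--458.

\bibitem{dehmz} M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow and D. Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory \textbf{15} (2021), 1837--1864.

\bibitem{dn} M. Derickx and F. Najman, \emph{Classification of torsion of elliptic curves over quartic fields}, arXiv:2412.16016.

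\bibitem{ggt} I. Garc\'ia-Selfa, E. Gonz\'alez-Jim\'enez and J. M. Tornero, \emph{Galois theory, discriminants and torsion subgroup of elliptic curves}, J. Pure Appl. Algebra \textbf{214} (2010), 1340--1346.

\bibitem{gnt} E. Gonz\'alez-Jim\'enez, F. Najman and J. M. Tornero, \emph{Torsion of rational elliptic curves over cubic fields}, Rocky Mountain J. Math. \textbf{46} (2016), 1899--1917.

\bibitem{jkl} D. Jeon, C. H. Kim and Y. Lee, \emph{Families of elliptic curves over cubic number fields with prescribed torsion subgroups}, Math. Comp. \textbf{80} (2011), 579--591.

\bibitem{js} D. Jeon and A. Schweizer, \emph{Torsion of rational elliptic curves over different types of cubic fields}, arXiv:1912.07159.

\bibitem{kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{ken} M. A. Kenku, \emph{On the modular curves $X_0(125)$, $X_1(25)$ and $X_1(49)$}, J. London Math. Soc. (2) \textbf{23} (1981), 415--427.

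\bibitem{km} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

\bibitem{kub} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem{lr} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{maz1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{maz2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{mom} F. Momose, \emph{$p$-torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{96} (1984), 139--165.

\bibitem{naj} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272; arXiv:1211.2188.

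\bibitem{naj5} F. Najman, \emph{Classification of torsion of elliptic curves over quintic fields}, arXiv:2609.12846.

\bibitem{naj6} F. Najman, \emph{Classification of torsion of elliptic curves over sextic fields}, arXiv:2611.03933.

\bibitem{par1} P. Parent, \emph{Torsion des courbes elliptiques sur les corps cubiques}, Ann. Inst. Fourier \textbf{50} (2000), 723--749.

\bibitem{par2} P. Parent, \emph{No $17$-torsion on elliptic curves over cubic number fields}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 831--838.

\bibitem{sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{sil2} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\end{thebibliography}

\end{document}
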